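\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\full}{{\rm full}}
\newcommand{\new}{{\rm new}}
\newcommand{\tmin}{{\rm min}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Counting dimensions of spaces of modular forms]{An asymptotic formula for the number of dimensions of spaces of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove an asymptotic formula, uniform in $k\in2\N$, for the number of distinct values of $\dim S_k(\Gamma_0(N))$ below a given bound, and likewise for the new and twist-minimal subspaces. The main term is Ford's order of magnitude for the number of totients, multiplied by a real-analytic periodic function. This sharpens a theorem of Booker and Lee.
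\end{abstract}
\maketitle

\section{Introduction}
Csirik, Wetherell and Zieve \cite{CWZ} showed that the genera $\dim S_2(\Gamma_0(N))$ of the curves $X_0(N)$ have density zero, and asked for a more precise count. For the new subspace, Martin \cite[Conjecture~27]{Martin} expected every dimension to occur, but Ross \cite{Ross1,Ross2} found a missing value and conjectured that the density is again zero. Booker and Lee \cite{BL} proved this in a quantitative form. In their notation, for $k\in2\N$ and $\star\in\{\full,\new,\tmin\}$, let $d_k^\star(N)$ be the dimension of the full, new or twist-minimal space of cusp forms of weight $k$ on $\Gamma_0(N)$, and put
\[
D_k^\star(x)=\#\left\{d_k^\star(N):N\in\N,\ d_k^\star(N)\le\frac{k-1}{12}x\right\}.
\]
Write $\log_j$ for the $j$-fold iterated logarithm. Then \cite[Theorem~1.1]{BL} says that
\[
D_k^\star(x)=R(x)(\log_2x)^{O(1)},
\]
where
\[
R(x)=\frac{x}{\log x}\exp\Bigl(C(\log_3x-\log_4x)^2+D\log_3x-(D+\tfrac12-2C)\log_4x\Bigr)
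\]
is the order of magnitude of the number of totients up to $x$, found by Ford \cite{Ford}. To define the constants, let $a_j=(j+1)\log(j+1)-j\log j-1$ and $F(z)=\sum_{j\ge1}a_jz^j$, and let $\varrho=0.5425\ldots$ be the root of $F(\varrho)=1$ in $(0,1)$. Then
\[
C=\frac1{2\log(1/\varrho)}=0.8178\ldots,\qquad
D=2C\bigl(1+\log F'(\varrho)-\log(2C)\bigr)-\tfrac32=2.1769\ldots.
\]

We replace the unspecified power of $\log_2x$ by an asymptotic formula. Throughout, put
\[
\xi=2C(\log_3x-\log_4x)\quad\text{and}\quad L=2C\log_3x.
\]

\begin{theorem}\label{thm:main}
For $k\in2\N$ and $\star\in\{\full,\new,\tmin\}$ there is a positive real-analytic function $\Phi_k^\star$ of period $1$ such that, for large $x$ and uniformly in $k$,
\begin{equation}\label{eq:main}
D_k^\star(x)=R(x)\left(\Phi_k^\star(\xi)+O\!\left(\frac{(\log_4x)^2}{\log_3x}\right)\right).
\end{equation}
More precisely, there are absolute constants $c,\eta>0$ such that
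\begin{equation}\label{eq:sharp}
D_k^\star(x)=R(x)\Bigl(I(\Phi_k^\star;x)+O\bigl((\log_2x)^{-c}\bigr)\Bigr),
\end{equation}
where, with $\Phi$ continued analytically to a strip about $\R$,
\[
I(\Phi;x)=\sqrt{\frac{L}{2\pi}}\int_{-\eta}^{\eta}\Phi\bigl(\xi-2C\log(1+iu)\bigr)
\frac{e^{iLu+C\log^2(1+iu)}}{(1+iu)^{\xi+D+1-2C}}\,du.
\]
The function $\Phi_k^\full$ does not depend on $k$, and $\Phi_k^\new$ and $\Phi_k^\tmin$ do not depend on $k\ge4$.
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item In particular $D_k^\star(x)\asymp R(x)$, and $D_k^\star(\lambda x)\sim\lambda D_k^\star(x)$ for every $\lambda>0$. The error term in \eqref{eq:main} is best possible, by \eqref{eq:sharp} and \eqref{eq:saddle}.
\item The functions $\Phi_k^\star$ are given by the explicit limit \eqref{eq:limit}. We have not been able to decide whether they are constant.
\item Weight $2$ is a real exception. We show at the end of the paper that $\Phi_2^\new-\Phi_4^\new=\Phi_2^\tmin-\Phi_4^\tmin>0$.
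\item An asymptotic formula for the number of totients was recently obtained by OpenAI \cite{OpenAI}. It also has a factor depending on $\xi\bmod1$, but it is stated without an error term, and the factor is not claimed to be continuous. We do not use that result. Proposition~\ref{prop:count} below applies to Euler's function, for which it supplies both an error term and analyticity. It also applies to the sum-of-divisors function.
\end{enumerate}
\end{remarks}

The proof reduces to counting the joint values of two multiplicative functions. We show that almost every such value arises in essentially one way from a smaller value, by adjoining a prime that exceeds an explicit threshold. The threshold, and the counting and sieve arguments on either side of it, come from Maier and Pomerance \cite{MP} and Ford \cite[\S\S2--5]{Ford}, who build on Erd\H{o}s \cite{Erdos}. Uniqueness of the large primes is also central in \cite{OpenAI}. In place of the volume computations in those papers, we derive an approximate functional equation for a Laplace transform. It is of the kind that arises in Mahler's partition problem \cite{deBruijn}, and it produces the periodic function.

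\section{Dimension formulae}
The next proposition collects what we need from \cite[Theorem~1 and Proposition~12]{Martin} and \cite[Theorem~2.3 and Lemmas~3.1, 3.2]{BL}. Let $\delta_2(k)=1$ if $k=2$, and $\delta_2(k)=0$ otherwise.

\begin{proposition}\label{prop:dim}
For $N\in\N$ and $k\in2\N$,
\[
d_k^\star(N)=\frac{k-1}{12}\psi^\star(N)-\frac12\nu_\infty^\star(N)+c_2(k)\nu_2^\star(N)+c_3(k)\nu_3^\star(N)
+\delta_2(k)\begin{cases}1&\text{if }\star=\full,\\ \mu(N)&\text{otherwise}.\end{cases}
\]
Here $|c_2(k)|,|c_3(k)|\le1$, and $\psi^\star$, $\nu_\infty^\star$, $\nu_2^\star$, $\nu_3^\star$ are integer-valued multiplicative functions. Their values at a prime $p$ are, in this order,
\begin{alignat*}{5}
&p+1,\quad&&2,\quad&&\left(\tfrac{-4}{p}\right)+1,\quad&&\left(\tfrac{-3}{p}\right)+1\qquad&&\text{if }\star=\full,\\
&p-1,&&0,&&\left(\tfrac{-4}{p}\right)-1,&&\left(\tfrac{-3}{p}\right)-1&&\text{otherwise}.
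\end{alignat*}
The functions $\psi^\star$ and $\nu_\infty^\full$ are positive, $N^{1-\varepsilon}\ll_\varepsilon\psi^\star(N)\ll_\varepsilon N^{1+\varepsilon}$, and each of $\nu_\infty^\star(N)$, $\nu_2^\star(N)$, $\nu_3^\star(N)$ is $O_\varepsilon(N^{1/2+\varepsilon})$.
\end{proposition}

Write $N=N^\flat N^\sharp$, where $N^\flat$ is the product of the primes dividing $N$ exactly once, so that $N^\sharp$ is squarefull. Call $N$ \emph{$m$-generic} if $N^\sharp\le2^{m/2}$ and $N^\flat$ has at least $m$ prime factors in each of the classes $\pm1\bmod12$. Define
\[
g_k^\star=\begin{cases}\nu_\infty^\full&\text{if }\star=\full,\\ \mu&\text{if }\star\ne\full\text{ and }k=2,\\ 1&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:generic}
Let $N$ and $N'$ be $m$-generic, where the integer $m$ exceeds a suitable absolute constant. Then $d_k^\star(N)=d_k^\star(N')$ if and only if $\psi^\star(N)=\psi^\star(N')$ and $g_k^\star(N)=g_k^\star(N')$.
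\end{lemma}
\begin{proof}
Both $\nu_2^\star$ and $\nu_3^\star$ vanish at $N$ and $N'$, and so does $\nu_\infty^\star$ if $\star\ne\full$. This proves sufficiency. It also shows that, for necessity, we need only deduce $g_k^\star(N)=g_k^\star(N')$ from the equality of the dimensions.

If $\star\ne\full$ and $k=2$, then $\psi^\star(N)-\psi^\star(N')=12(\mu(N')-\mu(N))$. The left side is divisible by $32$, so both sides vanish.

If $\star=\full$, we may assume that $n=\omega(N^\flat)\le n'=\omega(N'^\flat)$. Put $b=\nu_\infty^\full(N^\sharp)$ and $b'=\nu_\infty^\full(N'^\sharp)$. Then $1\le b,b'\le2^{m/3}$ and
\[
(k-1)\bigl(\psi^\full(N)-\psi^\full(N')\bigr)=6\bigl(2^nb-2^{n'}b'\bigr).
\]
Since $p+1$ is even for odd $p$ and divisible by $4$ for $p\equiv-1\bmod12$, the left side is divisible by $2^{n+m-1}$. Hence $b\equiv2^{n'-n}b'\bmod2^{m-2}$. As $0<b<2^{m-2}$, this forces $2^{n'-n}\mid b$. Both sides of the congruence therefore lie in $[1,2^{2m/3}]$, so they are equal. Thus $2^nb=2^{n'}b'$, as required.
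\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\subsection{Marked values}
Until \S\ref{ss:end}, fix multiplicative functions $f:\N\to\N$ and $g:\N\to\Z$ such that
\begin{itemize}
\item $f(p)=p\pm1$, with the same sign for all $p$, and $N^{1-\varepsilon}\ll_\varepsilon f(N)\ll_\varepsilon N^{1+\varepsilon}$;
\item $g(p)$ is non-zero and depends only on $p\bmod12$.
\end{itemize}
Constants may depend on $f$ and $g$. The letters $c$ and $K$ denote small and large positive constants, which may change from line to line. The letters $p,q,r$ denote primes. We write $P^+(v)$ for the largest prime factor of $v$, and $\Omega(v;T)$ for the number of prime factors $r$ of $v$ with $\log_2r\le T$, counted with multiplicity.

There are $O(\sqrt y)$ squarefull numbers up to $y$, so
\begin{equation}\label{eq:full}
\sum_{N\text{ squarefull}}f(N)^{-3/4}\ll1
\quad\text{and}\quad
\sum_{\substack{N\text{ squarefull}\\N>y}}\frac1{f(N)}\ll y^{-1/3}.
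\end{equation}
Besides classical estimates for primes, we use two known results. The first is Ford's theorem \cite[Theorems~1 and 14]{Ford} that
\begin{equation}\label{eq:ford}
\#\{f(N):f(N)\le x\}\asymp R(x).
\end{equation}
Its hypotheses are that $\{f(p)-p\}$ is a finite set not containing $0$, and that $\sum N^\delta/f(N)$ converges over squarefull $N$ for some $\delta>0$. Both hold here. The second is the upper bound sieve (see \cite[Chapter~2]{HR}): for large $x$, $y\ge2$, $n\in\{1,2\}$ and distinct positive integers $b_1,\dots,b_n\le x$,
\begin{equation}\label{eq:sieve}
\#\{r\le y:b_ir\mp1\text{ is prime for each }i\}\ll\frac{y(\log_2x)^3}{(\log y)^{n+1}}.
\end{equation}

By Mertens' theorem, the sum of $(3/2)^{\Omega(u)}/u$ over $P^+(u)\le\exp\exp T$ is $O(e^{3T/2})$ for $T\ge1$. Since $5\log1.45>\frac32+\frac13$, it follows that
\begin{equation}\label{eq:rankin}
\#\{v\le x:\Omega(v)>y\}\ll(\tfrac23)^yx(\log x)^{3/2},
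\qquad
\sum_{\substack{P^+(u)\le\exp\exp T\\\Omega(u)>5T-5}}\frac{(\Omega(u)+2)^6}{u}\ll e^{-T/3}.
\end{equation}
If $M$ is squarefree and $f(M)=u$, then $\omega(M)\le\Omega(u)+1$. Only six classes modulo $12$ contain primes, so there are at most $(\Omega(u)+2)^6$ possibilities for $g(M)$.

A \emph{marked value} is a vector $w=w(N)=(f(N),g(N))$. Its \emph{size} is $|w|=f(N)$, and $N_w$ denotes its least preimage. We multiply such vectors coordinatewise. A \emph{pair} $(p,w)$ consists of a prime and a marked value. Its \emph{product} is $w(p)w$ and its size is $f(p)|w|$.

A set of marked values or of pairs is \emph{thin} if it has $O(x(\log_2x)^K/\log x)$ elements of size at most $x$, for some $K$. The products of a thin set of pairs form a thin set. If $w$ runs through a thin set, then the pairs $(p,w)$ form a thin set, as one sees by treating $f(p)\le\sqrt x$ and $|w|\le\sqrt x$ separately.

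Put $t(p)=\log_2(p+1)$. Let $p_1(N)>p_2(N)>\cdots$ be the prime factors of $N^\flat$, and let $\bt(N)=(t_j(N))_{j\ge1}$ be the sequence of the numbers $t(p_j(N))$, padded with zeros. If $N^\flat>1$, the \emph{pair of $N$} is
\[
\pi(N)=\bigl(p_1(N),w(N/p_1(N))\bigr).
\]
Set $\bt(w)=\bt(N_w)$ and $\bt(p,w)=(t(p),t_1(w),t_2(w),\dots)$. For a finitely supported sequence $\bt$, define
\[
A(\bt)=\sum_{j\ge1}a_jt_j,\qquad
s(\bt)=t_1-\sum_{j\ge1}a_jt_{j+1},\qquad
\|\bt\|=\sum_{j\ge1}|t_j|\log(j+1).
\]
We abbreviate $A(\bt(N))$ to $A(N)$, and similarly in other cases. Thus $s(p,w)=t(p)-A(w)$. Note that $a_j$ is increasing, $a_j\asymp\log(j+1)$, $a_1>0.38$ and $a_1+a_2>1.29$.

\begin{lemma}\label{lem:apriori}
For large $x$ we have $\sum_{|w|\le x}1/|w|\le\exp(O((\log_3x)^2))$. For $y\ge2$, the sums
\[
\sum_{t_1(w)\le y}\frac1{|w|}\quad\text{and}\quad\sum_{t(p),\,t_1(w)\le y}\frac1{f(p)|w|}
\]
are at most $\exp(O(\log^2y))$. When restricted to a thin set, they are $O(y^K)$.
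\end{lemma}
\begin{proof}
Splitting off the squarefull part, we find that the first sum is
\[
\ll\sum_{u\in f(\N),\ u\le x}\frac{(\Omega(u)+2)^6}u.
\]
Use \eqref{eq:ford} when $\Omega(u)\le5\log_2x$, and \eqref{eq:rankin} otherwise.

Next let $\delta=e^{-y}/4$. By \eqref{eq:full},
\[
\sum_{t_1(N)\le y}f(N)^{\delta-1}\ll\prod_{t(p)\le y}\left(1+\frac2{f(p)}\right)\ll e^{2y},
\qquad\sum_{t(p)\le y}f(p)^{\delta-1}\ll y.
\]
So the terms of size greater than $\exp\exp(2y)$ contribute $O(1)$ to the last two sums. For the other terms, use the first assertion or the definition of a thin set.
\end{proof}

\subsection{Adjoining one prime}
Call $p$ \emph{normal} if
\[
\bigl|\Omega(f(p);T)-\min(T,t(p))\bigr|\le t(p)^{2/3}\quad\text{for all }T\ge0.
\]
The following is a variant of \cite[Lemma~2.6]{Ford}.

\begin{lemma}\label{lem:normal}
For large $y$, the number of abnormal primes $p\le y$ is $\ll\frac{y}{\log y}\exp(-(\log_2y)^{1/4})$.
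\end{lemma}
\begin{proof}
Let $B=\log_2y$. By \eqref{eq:rankin} we may assume that $p>\sqrt y$ and $\Omega(f(p))\le B^2$. Then $f(p)=br$ with $r\ge y^{1/(3B^2)}$, and by \eqref{eq:sieve} each $b$ arises from $O(B^7y/(b\log^2y))$ primes $p$. If $p$ is abnormal, then $|\Omega(b;T)-T|\ge\frac12B^{2/3}$ for some integer $T\in[0,B+2]$. For $\delta=\pm\frac14B^{-1/3}$ we have
\[
\sum_{b\le y}\frac{e^{\delta(\Omega(b;T)-T)}}{b}\ll e^{(e^\delta-1-\delta)T}\log y\le e^{B^{1/3}/16}\log y.
\]
The sum of $1/b$ over the relevant $b$ is therefore $O(Be^{-B^{1/3}/16}\log y)$, which suffices.
\end{proof}

For the rest of this subsection, attach to $N$ the parameters
\[
v=f(N),\qquad B=\lceil\log_2v\rceil,\qquad H=B^{1/10},\qquad J=\lceil20\log B\rceil.
\]
A prime $p\mid N^\flat$ is \emph{large} if $t(p)>H$. Call $N$ \emph{regular} if $v$ exceeds a suitable constant and
\begin{itemize}
\item[(R1)] $\Omega(v)\le B^2$, and $r^2\nmid v$ for all $r>\exp(B^2)$;
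\item[(R2)] $N^\sharp\le e^H$, and every large prime is normal;
\item[(R3)] $\Omega(f(M))\le5\max(t_1(M),H)$ for every $M$ dividing $N^\flat/p_1(N)$.
\end{itemize}
The first two conditions imply that $N^\flat>1$ and $p_1(N)+1\ge P^+(v)\ge v^{1/B^2}$. In particular, $p_1(N)>N^\sharp$ and $t_1(N)=B+O(\log B)$.

To prove that a set is thin, it is enough to count its elements with $x/2<v\le x$ and $B$ fixed, where $x$ is large. We do this in Lemmas~\ref{lem:regular} and \ref{lem:threshold}.

\begin{lemma}\label{lem:regular}
As $N$ runs through the irregular integers, the pairs $\pi(N)$ and the marked values $w(N)$ form thin sets.
\end{lemma}
\begin{proof}
There are $O(x^{2/3})$ integers $N$ with $N^\flat=1$ and $v\le x$, so it suffices to treat the pairs. Write $p_1=p_1(N)$. The pair $\pi(N)$ is determined by $N^\sharp$, the integer $u=f(N^\flat)\le x/f(N^\sharp)$, the divisor $f(p_1)$ of $u$, and one of $O(\log^6x)$ values of $g(N^\flat/p_1)$. By \eqref{eq:full}, the $N$ with $N^\sharp>\log^{24}x$ give $O(x/\log x)$ pairs. The remaining $N$ give $O(\tau(v)\log^{18}x)$ pairs of each size $v$. By \eqref{eq:rankin}, only $O(xe^{-B^2/3})$ integers $v\le x$ violate (R1), and by Cauchy--Schwarz these account for $O(x/\log x)$ pairs.

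We may now assume (R1) and $N^\sharp\le\log^{24}x$, so that $p_1+1\ge v^{1/B^2}$. Given $w=w(N/p_1)$, there are $O(B^2x/(|w|\log x))$ choices of $p_1$. By Lemma~\ref{lem:normal}, only $O(\exp(-B^{1/5})x/(|w|\log x))$ of them are abnormal. Lemma~\ref{lem:apriori} therefore disposes of abnormal $p_1$.

In every remaining case $w=w(M)w'$, where $w'$ is a marked value and $M$ is one of the following: a squarefull number exceeding $e^H$, an abnormal prime with $t(M)>H$, or a squarefree number violating the inequality in (R3). By \eqref{eq:full}, Lemma~\ref{lem:normal} and \eqref{eq:rankin} respectively, the sum of $1/|w(M)|$ over the distinct such $w(M)$ is $O(\exp(-H^{1/5}))$. In the last case we have summed over $T=\lceil\max(t_1(M),H)\rceil$. By Lemma~\ref{lem:apriori}, the number of pairs is
\[
\ll\frac{B^2x}{\log x}\exp\bigl(O(\log^2B)-H^{1/5}\bigr)\ll\frac x{\log x}.\qedhere
\]
\end{proof}

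\begin{lemma}\label{lem:profile}
Let $N$ be regular and let $M=N/G$, where $G$ is a product (possibly empty) of large primes of $N$. Put $t_j=t_j(M)$ and $\Sigma=\sum_jt_j$, and let $B,H,J$ be the parameters of $N$.
\begin{itemize}
\item[(a)] We have $t_J\le H$, $\omega(N^\flat)\ll H$ and $\Omega(f(M);H)\ll B^{2/3}$.
\item[(b)] Suppose that $M'$ arises in the same way from a regular $N'$, with $f(N')=f(N)$ and $f(M')=f(M)$. Then $t_j(M')=t_j+O(B^{2/3})$ for all $j$, and $\|\bt(M')-\bt(M)\|\ll B^{3/4}$.
\item[(c)] Suppose that $p_1(N)\nmid G$, and let $T_2\ge\dots\ge T_J\ge0$ satisfy $T_j=t_j+O(B^{2/3})$. Let $h$ be the completely multiplicative function with $h(r)=1$ if $\log_2r\le H$, and
\[
h(r)=1+\#\{2\le j\le J:\log_2r\le T_j\}
\]
otherwise. Then
\[
h(f(M))=e^{\Sigma-s(M)+O(B^{3/4})}\quad\text{and}\quad\sum_{u\le2f(N)}\frac{h(u)}u\le e^{\Sigma+O(B^{3/4})}.
\]
\end{itemize}
\end{lemma}
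\begin{proof}
For $i\ge2$ we have $t_{i+10}(N)\le\max(H,t_i(N)/2)$. Indeed, otherwise $p_i(N),\dots,p_{i+10}(N)$ are normal, and $f$ of their product has at least $6t_i(N)-11t_i(N)^{2/3}$ prime factors, contrary to (R3). It follows that $t_J(N)\le H$, and that the sum of $t(p)^{2/3}$ over the large primes is $O(B^{2/3})$. Let $N_0$ be $N$ with its large primes removed. Then $\Omega(f(N_0))\ll H$ by (R2) and (R3), so $\omega(N^\flat)\ll H$. Normality now gives
\begin{equation}\label{eq:profile}
\Omega(f(M);T)=\sum_j\min(T,t_j)+O(B^{2/3})\quad\text{for all }T\ge0,
\end{equation}
and (a) follows.

For each $i\ge1$, the maximum of $\sum_j\min(T,t_j)-(i-1)T$ over $T\ge0$ is $\sum_{j\ge i}t_j$, attained at $T=t_i$. So \eqref{eq:profile} shows that $f(M)$ determines each $t_i$ up to $O(B^{2/3})$. The indices $j\ge J$ contribute $O(H^2\log H)$ to the norm in (b), and this proves (b).

For (c), note that $\log h(r)$ is the sum of $\log\frac j{j-1}$ over those $j$ with $H<\log_2r\le T_j$. By (a) and \eqref{eq:profile},
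\[
\log h(f(M))=\sum_{j=2}^J\Bigl(jt_j+\sum_{j<i\le J}t_i\Bigr)\log\frac j{j-1}+O(B^{3/4}).
\]
The coefficient of $t_i$ here is $i\log i-(i-1)\log(i-1)=a_{i-1}+1$, which gives the first estimate. The second follows from the Euler product, since $\sum_{r\le2f(N)}h(r)/r\le B+\sum_jT_j+O(J)$ and $t_1=B+O(\log B)$.
\end{proof}

The next lemma identifies $s=0$ as the threshold. Part (b) plays the role of \cite[Lemma~5.1]{Ford}.

\begin{lemma}\label{lem:threshold}
The following sets are thin:
\begin{itemize}
\item[(a)] the set of $w(N)$, where $N$ is regular and $s(N)\le-B^{4/5}$;
\item[(b)] the set of $\pi(N)$, where $N$ and some $N'$ are regular, $f(N)=f(N')$, $p_1(N)\ne p_1(N')$ and $s(N),s(N')\ge B^{4/5}$.
\end{itemize}
\end{lemma}
\begin{proof}
By (R2) and Lemma~\ref{lem:profile}(a), there are $e^{O(H)}$ possible values of $g(N)$ and of $g(N/p_1(N))$. It therefore suffices to show that the number of $v$ in (a), and the number of triples $(v,p_1(N),p_1(N'))$ in (b), are at most
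\begin{equation}\label{eq:target}
\frac x{\log x}\exp\bigl(-B^{4/5}+O(B^{3/4})\bigr).
\end{equation}

(a) Fix $T_j=\lceil t_j(N)\rceil$ for $j\le J$, in one of $\exp(O(\log^2B))$ ways. This determines $h$, and it determines $\Sigma$ up to $O(B^{3/4})$. Write $v=ur$ with $r=P^+(v)$. Given $u$, there are $O(B^2x/(u\log x))$ choices of $r$. Lemma~\ref{lem:profile}(c) with $M=N$ gives $h(u)\ge h(v)/J\ge\exp(\Sigma+B^{4/5}+O(B^{3/4}))$. Together with the bound for $\sum h(u)/u$, this yields \eqref{eq:target}.

(b) By symmetry we may suppose that $p_1(N)>p_1(N')$. Let $G$ be the product of the large primes common to $N$ and $N'$, and put $M=N/G$ and $M'=N'/G$. Then $p_1(N)\nmid G$, so $s(M)\ge s(N)\ge B^{4/5}$. We have
\begin{equation}\label{eq:two}
u=f(M)=f(p_1)\cdots f(p_m)\,d=f(q_1)\cdots f(q_{m'})\,d',
\end{equation}
where the $p_j$ and $q_j$ are the large primes remaining in $M$ and $M'$, in decreasing order. These primes are all distinct. Also $m,m'<J$ and $P^+(dd')\le\exp\exp H$.

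For $p$ among the $p_j$ and $q_j$, call $P^+(f(p))$ the \emph{pivot} of $p$. By (R1),
\begin{equation}\label{eq:pivot}
\log P^+(f(p))\gg e^{\lceil t(p)\rceil}/B^2,
\end{equation}
and hence each pivot divides $u$ exactly once. Let $r_1>\dots>r_n$ be the distinct pivots, and put $u_0=u/(r_1\cdots r_n)$.

Fix $m,m',n$, the integers $\lceil t_j(M)\rceil$ and $\lceil t_j(M')\rceil$ for $j\le J$, and the position of the factor that each $r_i$ divides in each of the factorizations \eqref{eq:two}. There are $\exp(O(\log^2B))$ ways to do this. Define $h$ using $T_j=\max(\lceil t_j(M)\rceil,\lceil t_j(M')\rceil)$, as Lemma~\ref{lem:profile}(b) permits.

First fix also $G$, $u_0$, and the two factorizations of $u_0$ obtained by deleting the pivots from \eqref{eq:two}. We count the possible $r_1,\dots,r_n$. The fixed data determine the index $i$ of the pivot of each $p$. We have $p=br_i\mp1$, where $b\le x$ depends only on the fixed data and on $r_{i+1},\dots,r_n$. Each $r_i$ is the pivot of one or two primes. In the latter case the two values of $b$ differ, because the primes do. Let $\tau_i$ be the sum of $\lceil t(p)\rceil$ over the primes with pivot $r_i$. We have $\log r_1\gg(\log x)/B^4$, by \eqref{eq:pivot} for $p=p_1$. So \eqref{eq:sieve} and \eqref{eq:pivot} show that, given $r_2,\dots,r_n$, the number of possible $r_1$ is at most
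\[
\frac{B^Ke^{-\tau_1}x}{f(G)u_0r_2\cdots r_n\log x}.
\]
Similarly, by partial summation, $\sum1/r_i\le B^Ke^{-\tau_i}$ for given $r_{i+1},\dots,r_n$. Sum over $r_2,\dots,r_n$ in that order. Since $\sum_i\tau_i=2\Sigma+O(B^{3/4})$ by Lemma~\ref{lem:profile}, the number of choices of the pivots is at most
\[
\frac{x}{f(G)u_0\log x}\,e^{-2\Sigma+O(B^{3/4})}.
\]

Next we count the factorizations of $u_0$. On either side of \eqref{eq:two}, a prime $r$ with $\log_2r>H$ can divide only a factor $f(p)$ with $t(p)\ge\log_2r$, so it has at most $h(r)$ possible positions. The other prime factors of $u_0$ number $O(B^{2/3})$, and each has at most $J$ positions. Since $h(u_0)\le h(u)$, the number of choices of the two factorizations is at most
\[
h(u_0)^2e^{O(B^{3/4})}\le h(u_0)\,e^{\Sigma-B^{4/5}+O(B^{3/4})}.
\]
Finally, $\sum h(u_0)/u_0\le e^{\Sigma+O(B^{3/4})}$ and $\sum_G1/f(G)\le(B+O(1))^J$. Multiplying these bounds gives \eqref{eq:target}.
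\end{proof}

Call a marked value \emph{good} if each of its preimages $N$ is regular and satisfies $s(N)>-B^{4/5}$. By Lemmas~\ref{lem:regular} and \ref{lem:threshold}(a), the marked values that are not good form a thin set.

\begin{proposition}\label{prop:bij}
There is a set $\cP$ of pairs with the following properties.
\begin{itemize}
\item[(i)] The products of the pairs in $\cP$ are distinct marked values, and they include all marked values outside a thin set.
\item[(ii)] Each $(p,w)\in\cP$ has the form $\pi(N)$, with $w$ good, and satisfies
\[
s(p,w)\ge-2t(p)^{4/5}\quad\text{and}\quad\|\bt(w(p)w)-\bt(p,w)\|\le t(p)^{4/5}.
\]
\item[(iii)] Outside a thin set, every pair with $s(p,w)\ge2t(p)^{4/5}$ and $t(p)>t_1(w)$ lies in $\cP$.
\end{itemize}
\end{proposition}
\begin{proof}
Start with the pairs satisfying the inequalities in (iii), and discard those for which $w$ is not good. For the others $p>p_1(N_w)>N_w^\sharp$, so $(p,w)=\pi(pN_w)$ and $s(p,w)=s(pN_w)$. Discard the pairs for which $pN_w$ is irregular, and then those in Lemma~\ref{lem:threshold}(b). Two surviving pairs with the same product have the same $p$, and hence the same $w$, since $g(p)\ne0$. So the surviving pairs whose product is not good form a thin set, and we discard these too. In all we have discarded a thin set, which gives (iii).

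For each good $w'$ that is not yet a product, adjoin $\pi(N_{w'})$, provided that its second component is good. Then (i) holds. Every pair in the resulting set is $(p,w)=\pi(N)$ with both $w$ and $w(N)$ good. Since $t(p)=B+O(\log B)$, we obtain (ii) by applying Lemma~\ref{lem:profile}(b), with $G=1$, to the preimages of $w$ and to those of $w(N)$.
\end{proof}

\subsection{A functional equation}
Define $\theta_n$ by $\sum_{n\ge0}\theta_nz^n=\varrho F'(\varrho)/(1-F(\varrho z))$, and put $\theta_\infty=1$. Up to scaling, this is the sequence $g_n$ of \cite[\S3]{Ford}. We have $\theta_n=\sum_{i=1}^na_i\varrho^i\theta_{n-i}>0$ for $n\ge1$. The function $1-F(\varrho z)$ is holomorphic for $|z|<1/\varrho$. As every $a_i$ is positive, its only zero with $|z|\le1$ is a simple zero at $z=1$. Hence $\theta_n=1+O(e^{-cn})$.

For $n\in\N\cup\{\infty\}$, put
\[
\ell_n(\bt)=\sum_{j\ge1}t_j\sum_{i=1}^na_{i+j-1}\varrho^i\theta_{n-i}.
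\]
Then $\ell_1=\beta A$, where $\beta=\varrho^2F'(\varrho)$. On non-negative sequences we have $\ell_n(\bt)\asymp\|\bt\|$ uniformly in $n$, and $\ell_n=(1+O(e^{-cn}))\ell_\infty$. Comparing coefficients gives
\begin{equation}\label{eq:shift}
\ell_n(t_1,t_2,\dots)=\theta_ns(t_1,t_2,\dots)+\varrho^{-1}\ell_{n+1}(t_2,t_3,\dots).
\end{equation}
All estimates below are uniform in $n$.

The condition $t(p)>t_1(w)$ in Proposition~\ref{prop:bij}(iii) requires some care. Call $w$ \emph{top-heavy} if $t_1(w)\ge\frac9{10}A(w)$. For all other $w$, the condition follows from $s(p,w)\ge0$.

\begin{lemma}\label{lem:top}
There is a constant $\kappa>1$ with the following property. Outside a thin set, every top-heavy $w$ is the product of a pair $(q,w')=\pi(N_w)$ such that
\[
\ell_n(w)\ge c\,t(q)+\kappa\varrho^{-1}\ell_{n+1}(w')-O(1).
\]
\end{lemma}
\begin{proof}
We may assume that $w$ and $w'$ are good. Then $\ell_{n+1}(N_w/q)=\ell_{n+1}(w')+O(t(q)^{3/4})$ by Lemma~\ref{lem:profile}(b). Since $a_j$ is increasing, we have $s(w)\ge(1+a_1)t(q)-A(w)\ge t(q)/4$ and $\ell_{n+1}(N_w/q)\ll A(w)\ll t(q)$. Now apply \eqref{eq:shift}.
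\end{proof}

To control congruence conditions later, we allow weights. Let $\chi_p\in[\frac12,1]$ depend only on $p\bmod12$, and suppose that $\prod_{p\mid N^\flat}\chi_p$ depends only on $w=w(N)$. We call this product a \emph{weight} and denote it by $\chi(w)$. Let $\bar\chi$ be the mean of $\chi_p$ over the four reduced classes. For $\sigma=\Re z>0$, define
\[
Z_n(z,\chi)=\sum_w\frac{\chi(w)}{|w|}e^{-z\ell_n(w)},\qquad Z_n(z)=Z_n(z,1).
\]
These sums converge absolutely, by Lemma~\ref{lem:apriori}. Let $Z_n^\dagger(z)$ be the part of $Z_n(z)$ coming from top-heavy $w$. We compare these functions with
\[
Q(z)=z^{-1/2}\exp(C\log^2z),\quad\text{which satisfies}\quad Q(z/\varrho)=zQ(z).
\]

\begin{lemma}\label{lem:fe}
For $\sigma>0$ we have $Z_n(\sigma)\ll Q(\sigma)$ and $Z_n^\dagger(\sigma)\ll\sigma^cQ(\sigma)$. If $\bar\chi<1$, then $Z_n(\sigma,\chi)\ll\sigma^cQ(\sigma)$, with constants depending on $\chi$. For $0<\sigma=\Re z\le1$,
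\begin{equation}\label{eq:fe}
Z_n(z)=\frac{Z_{n+1}(z/\varrho)}{\theta_nz}+O\bigl(|z|\sigma^{c-1}Q(\sigma)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $\sigma\ge1$ we have $Z_n(\sigma)\ll1\ll Q(\sigma)$, so let $\sigma\le1$. For a set $\mathcal A$ of pairs, put
\[
S(\mathcal A)=\sum_{(p,w)\in\mathcal A}\frac{\chi_p\chi(w)}{f(p)|w|}e^{-z\ell_n(p,w)},
\quad\text{where}\quad\ell_n(p,w)=\theta_ns(p,w)+\varrho^{-1}\ell_{n+1}(w).
\]
By Lemma~\ref{lem:apriori}, thin sets contribute $O(\sigma^{-K})$ to $S$ and to $Z_n$, and the pairs with $\max(t(p),t_1(w))>\sigma^{-25/24}$ contribute $O(1)$ to $S$. By Proposition~\ref{prop:bij}(ii), the products of such pairs in $\cP$ also contribute $O(1)$ to $Z_n$. For the remaining pairs, $t(p)^{4/5}\le\sigma^{-5/6}$.

Mertens' theorem for progressions gives $\sum_{t(p)\le T}\chi_p/f(p)=\bar\chi T+O(1)$ for $T\ge0$. So for each $w$,
\begin{equation}\label{eq:mertens}
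\sum_{p:\,s(p,w)\ge0}\frac{\chi_p}{f(p)}e^{-z\theta_ns(p,w)}=\frac{\bar\chi}{\theta_nz}+O\!\left(\frac{|z|}\sigma\right),
\qquad
\sum_{p:\,|s(p,w)|\le2\sigma^{-5/6}}\frac1{f(p)}\ll\sigma^{-5/6}.
\end{equation}

Use Proposition~\ref{prop:bij}(i) to write $Z_n(z,\chi)$ as a sum over $\cP$. By (ii), we may replace $e^{-z\ell_n(w(p)w)}$ by $e^{-z\ell_n(p,w)}$ with an error $O(|z|\sigma^{-5/6}e^{-\sigma\ell_n(p,w)})$. Let $\cP^\dagger$ be the set of pairs outside $\cP$ with $s(p,w)\ge0$ and $w$ top-heavy. By (ii) and (iii), the set $\cP\cup\cP^\dagger$ differs from the set of all pairs with $s(p,w)\ge0$ only in a thin set and in pairs with $|s(p,w)|\le2t(p)^{4/5}$. Hence \eqref{eq:mertens} gives
\begin{equation}\label{eq:raw}
Z_n(z,\chi)=\frac{\bar\chi\,Z_{n+1}(z/\varrho,\chi)}{\theta_nz}-S(\cP^\dagger)
+O\bigl(|z|\sigma^{-11/6}Z_{n+1}(\sigma/\varrho,\chi)+\sigma^{-K}\bigr),
\end{equation}
and also $S(\cP^\dagger)\ll\sigma^{-1}Z_{n+1}^\dagger(\sigma/\varrho)$.

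For $z=\sigma$ we have $S(\cP^\dagger)\ge0$. So $Y_n(\sigma)=Z_n(\sigma,\chi)/Q(\sigma)$ satisfies
\[
Y_n(\sigma)\le\frac{\bar\chi+O(\sigma^{1/6})}{\theta_n}\,Y_{n+1}(\sigma/\varrho)+O(\sigma).
\]
Iterate this until the argument exceeds $1$. The product of the first $i$ multipliers is $O(\bar\chi^{\,i})$. Thus $Y_n(\sigma)\ll1$, and $Y_n(\sigma)\ll\sigma^c$ if $\bar\chi<1$. Lemma~\ref{lem:top} now gives
\[
Z_n^\dagger(\sigma)\ll\sigma^{-1}Z_{n+1}(\kappa\sigma/\varrho)+\sigma^{-K}\ll Q(\kappa\sigma)\ll\sigma^{2C\log\kappa}Q(\sigma).
\]
Inserting these bounds in \eqref{eq:raw} with $\chi=1$ proves \eqref{eq:fe}.
\end{proof}

The transform that we need is
\[
Z(z)=\sum_w\frac{e^{-zA(w)}}{|w|}=Z_1(z/\beta).
\]

\begin{lemma}\label{lem:periodic}
There is a function $\Phi$ of period $1$, holomorphic on a strip about $\R$, with the following property. Define $\mathcal Z$ by
\[
\mathcal Z(2C\zeta)=\sqrt{4\pi C}\,\zeta^{2C-D}\exp(C\log^2\zeta)\,\Phi(-2C\log\zeta).
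\]
Then for each sufficiently small fixed $\eta>0$, and all $z$ with $\sigma=\Re z>0$ small,
\[
Z(z)=\mathbf 1_{|\Im z|\le\eta\sigma}\,\mathcal Z(z)+O\bigl(|z|\sigma^{c-1}Q(\sigma/\beta)\bigr).
\]
In particular $\Phi$ is real on $\R$, where it is given by
\begin{equation}\label{eq:limit}
\Phi(y)=\frac1{\sqrt{4\pi C}}\lim_{\substack{u\to\infty\\u\in y+\Z}}\varrho^{u^2/2+(D-2C)u}\,Z(2C\varrho^u).
\end{equation}
\end{lemma}
\begin{proof}
If $|z|\le2\sigma$, then $Q(\sigma)/|Q(z)|\asymp\sigma^{-2C\log(|z|/\sigma)}$. So on a sufficiently narrow sector about the positive real axis, \eqref{eq:fe} with $n=\infty$ shows that $Y=Z_\infty/Q$ satisfies $Y(z)-Y(z/\varrho)\ll|z|^c$ for $|z|\le1$. Therefore $P(z)=\lim_{j\to\infty}Y(\varrho^jz)$ exists and is holomorphic on the sector, $P(\varrho z)=P(z)$, and
\begin{equation}\label{eq:Zinf}
Z_\infty(z)=P(z)Q(z)+O(\sigma^cQ(\sigma))
\end{equation}
there. We take $\eta$ so small that the sector contains $|\Im z|\le2\eta\sigma$.

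Now let $z$ be arbitrary with $\sigma$ small. Put $m=\lfloor C\log(1/\sigma)\rfloor$, $z'=z\varrho^{-m}$ and $\sigma'=\Re z'\asymp\sqrt\sigma$. Apply \eqref{eq:fe} $m$ times. Since $Q(\sigma\varrho^{-i})=\varrho^{-i(i-1)/2}\sigma^iQ(\sigma)$, we obtain
\begin{equation}\label{eq:iterate}
Z_n(z)=\frac{\varrho^{m(m-1)/2}}{\theta_n\cdots\theta_{n+m-1}}\,\frac{Z_{n+m}(z')}{z^m}+O\bigl(|z|\sigma^{c-1}Q(\sigma)\bigr).
\end{equation}
The first term on the right is $O((\sigma/|z|)^mQ(\sigma))$, which is $O(\sigma^cQ(\sigma))$ when $|\Im z|>\eta\sigma$.

Suppose that $|\Im z|\le\eta\sigma$. We have $\ell_{m+1}=(1+O(\delta^2))\ell_\infty$, where $\delta$ is a small positive power of $\sigma$. Hence
\[
e^{-z'\ell_{m+1}(w)}-e^{-z'\ell_\infty(w)}\ll\delta\,e^{-(1-\delta)\sigma'\ell_\infty(w)},
\]
and so $Z_{m+1}(z')-Z_\infty(z')\ll\delta Q((1-\delta)\sigma')\ll\delta Q(\sigma')$. Compare \eqref{eq:iterate} for $n=1$ and $n=\infty$, and use \eqref{eq:Zinf}. This gives
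\[
Z_1(z)=P(z)Q(z)\prod_{n\ge1}\theta_n^{-1}+O(\sigma^cQ(\sigma)).
\]
Finally, the definition of $D$ gives $2C\log(2C/\beta)-\frac12=2C-D$, so $Q(2C\zeta/\beta)$ is a constant multiple of $\zeta^{2C-D}\exp(C\log^2\zeta)$. Also $P(2C\zeta/\beta)$ has period $1$ as a function of $-2C\log\zeta$. The lemma follows.
\end{proof}

\subsection{Counting marked values}
Let $W(x,\chi)=\sum_{|w|\le x}\chi(w)$ and $W(x)=W(x,1)$.

\begin{proposition}\label{prop:count}
Let $\Phi$ and $\eta$ be as in Lemma~\ref{lem:periodic}. Then $\Phi$ is positive on $\R$, and for large $x$ and $x/2\le x'\le2x$ we have
\begin{gather}
W(x')=\frac{x'}xR(x)\Bigl(I(\Phi;x)+O\bigl((\log_2x)^{-c}\bigr)\Bigr),\label{eq:count}\\
I(\Phi;x)=\Phi(\xi)\left(1-\frac{C(\log_4x)^2}{\log_3x}\right)+O\!\left(\frac{\log_4x}{\log_3x}\right).\label{eq:saddle}
\end{gather}
For a fixed weight $\chi$ with $\bar\chi<1$, we have $W(x',\chi)\ll R(x)(\log_2x)^{-c}$.
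\end{proposition}
\begin{proof}
Put $B=\log_2x$, $\sigma=L/B$, $y_\pm=B\pm3B^{4/5}$ and $E=e^LQ(\sigma/\beta)$. With $\zeta_0=\sigma/(2C)$, we have $\xi=-2C\log\zeta_0$ and
\begin{equation}\label{eq:R}
\frac{R(x)\log x}x=\frac{e^L\zeta_0^{2C-D}\exp(C\log^2\zeta_0)}{\sqrt{\log B}}\asymp\frac E{\sqrt L}.
\end{equation}
So an error $O(B^{-c}Ex/\log x)$ is acceptable, and in particular we may ignore thin sets.

Let $U(y,\chi)=\sum_{A(w)\le y}\chi(w)/|w|$ and $U(y)=U(y,1)$. Bounding the indicator of $A(w)\le y_+$ by $e^{\sigma(y_+-A(w))}$ and using Lemma~\ref{lem:fe}, we find that $U(y_+)\ll E$. In the same way, top-heavy $w$ contribute $O(B^{-c}E)$ to $U(y_+)$, and $U(y_+,\chi)\ll B^{-c}E$ if $\bar\chi<1$.

By Proposition~\ref{prop:bij}, we must count the pairs $(p,w)\in\cP$ of size at most $x'$. They all have $w$ good and $A(w)\le y_+$. First suppose that $w$ is top-heavy, and write $w=w(q)w'$ as in Lemma~\ref{lem:top}. We have $t_2(w)\le y_+/(a_1+a_2)<0.8B$, so $|w'|\le\sqrt x$ by (R1) and (R2). Given $w'$, the number of choices of $p$ and $q$ is therefore $O(Bx/(|w'|\log x))$. Lemma~\ref{lem:top} with $n=1$ gives $\kappa\varrho^{-1}\ell_2(w')\le\beta y_++O(1)$. So the number of these pairs is
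\[
\ll\frac{Bx}{\log x}\,e^LZ_2\!\left(\frac{\kappa\sigma}{\beta\varrho}\right)
\ll\frac{Lx}{\log x}\,e^LQ(\kappa\sigma/\beta)\ll\frac{B^{-c}Ex}{\log x}.
\]

Next suppose that $w$ is good and not top-heavy, with $A(w)\le y_+$. Then $t_1(w)<0.91B$, so $\log|w|\le(\log x)^{0.92}$. By the prime number theorem, the number of $p$ with $f(p)|w|\le x'$ is
\[
\bigl(1+O(1/B)\bigr)\frac{x'}{|w|\log x},
\]
and the same holds if we also require $p>\sqrt x$. When $A(w)\le y_-$, all the latter primes satisfy the inequalities in Proposition~\ref{prop:bij}(iii). Consequently,
\begin{equation}\label{eq:sandwich}
U(y_-)-O(B^{-c}E)\le\frac{\log x}{x'}W(x')\le U(y_+)+O(B^{-c}E).
\end{equation}
Since $\chi(w(p)w)\le\chi(w)$ on $\cP$, the upper bound also holds with $W(x',\chi)$ and $U(y_+,\chi)$. This proves the assertion about weights.

It remains to invert the Laplace transform. Let $c_0$ be the exponent $c$ in Lemma~\ref{lem:periodic}, and put $c_1=\min(c_0/3,1/6)$ and $\delta=\pm B^{1-c_1}$. Since $U$ is increasing, both $U(y_\pm)$ lie between the two values of
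\[
\frac1\delta\int_\delta^{2\delta}U(B+u)\,du
=\frac1{2\pi i}\int_{\Re z=\sigma}Z(z)e^{Bz}\,\frac{e^{2\delta z}-e^{\delta z}}{\delta z}\,\frac{dz}z.
\]
On this line $Z(z)e^{Bz}\ll E$, and the quotient involving $\delta$ is both $O(\min(1,|\delta z|^{-1}))$ and $1+O(|\delta z|)$. The range $|\Im z|>B^{2c_1-1}$ therefore contributes $O(B^{-c_1}E)$. In the remaining range, the error term of Lemma~\ref{lem:periodic} contributes $O(B^{2c_1-c_0}E)$. Hence
\[
U(y_\pm)=\frac1{2\pi i}\int_{\sigma(1-i\eta)}^{\sigma(1+i\eta)}\mathcal Z(z)e^{Bz}\,\frac{dz}z+O(B^{-c}E).
\]
Substituting $z=\sigma(1+iu)$ and using \eqref{eq:R}, we see that the main term is $I(\Phi;x)R(x)(\log x)/x$. With \eqref{eq:sandwich}, this proves \eqref{eq:count}.

For real $\alpha=L+O(\log L)$, Laplace's integral for $1/\Gamma$ and Stirling's formula give
\[
\sqrt{\frac L{2\pi}}\int_\R\frac{e^{iLu}}{(1+iu)^\alpha}\,du
=\sqrt{2\pi L}\,\frac{e^{-L}L^{\alpha-1}}{\Gamma(\alpha)}
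=1-\frac{(L-\alpha)^2}{2L}+O\!\left(\frac{\log L}L\right),
\]
and the range $|u|>\eta$ contributes $O(e^{-cL})$. The integrand in $I(\Phi;x)$ has the form
\[
e^{iLu}(1+iu)^{-\xi}\bigl(\Phi(\xi)+b\,iu+O(u^2)\bigr),
\]
where $b\ll1$ is independent of $u$. The last term contributes $O(1/L)$. For the others, write $iu=(1+iu)-1$ and take $\alpha=\xi$ and $\alpha=\xi-1$. Since $L-\xi=2C\log_4x$, we obtain \eqref{eq:saddle}.

Finally, $W(x)\gg R(x)$ by \eqref{eq:ford}. As $\xi$ takes all large real values, the periodic function $\Phi$ is positive.
\end{proof}

\subsection{From marked values to dimensions}\label{ss:end}
We can now prove Theorem~\ref{thm:main}. Take $f=\psi^\star$ and $g=g_k^\star$, and let $\Phi_k^\star$ be the resulting function $\Phi$. Only five choices of $(f,g)$ occur. So all constants below are absolute, and $\Phi_k^\star$ depends on $k$ only in the way stated.

We first show that non-generic levels may be ignored. Assign distinct primes to the six classes modulo $12$ that contain a prime, and to the prime powers $p^e$ with $e\ge2$. Let $\tilde g$ be the multiplicative function whose value at $p$ is the prime assigned to its class, and whose value at $p^e$ is the prime assigned to $p^e$. Then $\tilde g(N)$ determines $N^\sharp$ and the number of prime factors of $N^\flat$ in each class. By Proposition~\ref{prop:dim}, $\tilde w(N)=(f(N),\tilde g(N))$ determines both $w(N)$ and $d_k^\star(N)$.

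Let $\widetilde W$ be the counting function for $(f,\tilde g)$, and put $B=\log_2x$. For each sign, apply Proposition~\ref{prop:count} to $(f,\tilde g)$, with $\chi_p=\frac12$ for $p\equiv\pm1\bmod12$ and $\chi_p=1$ otherwise. Here $\bar\chi=\frac78$. It follows that those $N$ with $f(N)\le2x$ for which $N^\flat$ has fewer than $m$ prime factors in one of the classes $\pm1$ give $O(2^mB^{-c}R(x))$ values of $\tilde w(N)$. Proposition~\ref{prop:count} also gives $\widetilde W(x)\ll R(x)$. So by \eqref{eq:full}, splitting the sum at $\sqrt x$,
\begin{equation}\label{eq:tail}
\sum_{\substack{M\text{ squarefull}\\M>y}}\widetilde W\!\left(\frac{2x}{f(M)}\right)\ll y^{-1/3}R(x)+x^{5/6}.
\end{equation}
This bounds the number of $\tilde w(N)$ with $f(N)\le2x$ and $N^\sharp>y$. Take $m=\lfloor c\log B\rfloor$ and $y=2^{m/2}$. We conclude that the $N$ with $f(N)\le2x$ that are not $m$-generic give only $O(B^{-c}R(x))$ values of $w(N)$ or of $d_k^\star(N)$.

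By Proposition~\ref{prop:dim}, $\frac{12}{k-1}d_k^\star(N)=f(N)+O(f(N)^{2/3})$ uniformly in $k$. Applying Lemma~\ref{lem:generic} to the $m$-generic levels, we obtain
\[
W(x-x^{3/4})-O(B^{-c}R(x))\le D_k^\star(x)\le W(x+x^{3/4})+O(B^{-c}R(x)).
\]
Now \eqref{eq:sharp} follows from \eqref{eq:count}, and \eqref{eq:main} then follows from \eqref{eq:saddle}. This proves Theorem~\ref{thm:main}.\qed

\medskip
Lastly we justify Remark~(3). Let $\star\in\{\new,\tmin\}$, and let $V^\flat(x)$ be the number of distinct values $\varphi(N)\le x$ with $N$ squarefree. The formulae in \cite[\S2]{BL} give $\psi^\star(2)=\psi^\star(4)=1$. So if a value of $\psi^\star$ has a squarefree preimage, it has an odd squarefree preimage $N$, and it occurs with all three values of $\mu$, at $N$, $2N$ and $4N$. Every other value occurs only with $\mu=0$. By Proposition~\ref{prop:count},
\[
\Phi_2^\star(\xi)-\Phi_4^\star(\xi)=\frac{2V^\flat(x)}{R(x)}+o(1).
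\]
The left side is periodic, so it does not depend on $\star$. By \eqref{eq:ford} and \eqref{eq:tail},
\[
R(x)\ll yV^\flat(x)+y^{-1/3}R(x)+x^{5/6}.
\]
Taking $y$ to be a large constant gives $V^\flat(x)\gg R(x)$, so the difference is positive.

\end{document}
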